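\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\cotens}{\mathbin{\square}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bb}{\mathrm{bb}}
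\newcommand{\fb}{\mathrm{fb}}
\newcommand{\br}{\mathrm{bar}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Bar categories and real forms]{Bar categories, reconstruction and real forms of small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beggs and Majid reconstruct a $*$-Hopf algebra from a strong bar category with a fibre functor that respects conjugation. For finite tensor categories we remove the compatibility hypothesis: every fibre functor yields a strong quasi-$*$-Hopf algebra. For bar categories that are not strong we find the exact obstruction, and show that it occurs. We then determine when a true $*$-Hopf algebra can be obtained in the case of the small quantum group $u_q(\g)$. Each real form of $\g$ gives a strong bar structure on its modules. If the order of $q$ exceeds the Coxeter number and obeys the usual coprimality conditions, this bar category comes from a $*$-Hopf algebra if and only if the real form is quasi-split. The proof needs no classification of Drinfeld twists. It attaches to every fibre functor a constructible function on the flag variety with Euler integral $1$.
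\end{abstract}

\maketitle

\section{Introduction}

A bar category, in the sense of Beggs and Majid \cite{BM}, is a monoidal category with an operation of complex conjugation. The modules over a $*$-Hopf algebra form a strong bar category, and the reconstruction theorem \cite[Theorem~A.5]{BM} is a converse. Its main hypothesis is that the fibre functor is a bar functor, meaning that it respects conjugation monoidally. This is a serious restriction. It is not met by the forgetful functor in the motivating example of \cite{BM}, a small quantum group at a root of unity, which is treated there as a `quasi-$*$-Hopf algebra'. Two questions result. What can be reconstructed without the hypothesis? And when can the hypothesis be restored by choosing another fibre functor?

We answer the first question for all finite tensor categories. It is suggested at the end of \cite{BM} that a fibre functor which respects conjugation, though not monoidally, should give a strong quasi-$*$-Hopf algebra if the category is strong, and a general one otherwise. Theorem~\ref{recon} proves the first suggestion with no compatibility assumed at all. The second turns out to be false. The theorem gives a necessary and sufficient condition, consisting of one sign for each self-adjoint block, and we exhibit a Hopf algebra for which the condition fails.

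Our main result, Theorem~\ref{main}, answers the second question for the small quantum group $u_q(\g)$ of any simple Lie algebra. Every real form of $\g$ defines a strong bar structure on the module category, and hence a strong quasi-$*$-Hopf structure on $u_q(\g)$. When the order $\ell$ of $q$ exceeds the Coxeter number, we prove that a bar fibre functor exists exactly for the quasi-split forms. In particular, no Drinfeld twist turns the compact form into a $*$-Hopf algebra, so the prefix `quasi' cannot be removed from Theorem~\ref{recon}. For smaller $\ell$ we do not know whether quasi-splitness is necessary.

The difficulty is that all fibre functors have to be excluded at once. Hopf $*$-structures for the standard coproduct of $U_q(\g)$ were classified by Twietmeyer \cite{Tw}, and those of $u_q(sl_2)$ are compared with the coproduct-reversing ones in \cite{CGT}. Real simple Lie bialgebras were treated by Andruskiewitsch and Jancsa \cite{AJ} using the Belavin--Drinfeld classification. But the corresponding classification of twists of $u_q(\g)$ is a question of Negron \cite{Ne} which, as far as we know, remains open. We use a parity argument instead. To any fibre functor we attach a constructible function on the flag variety of $\g$, and we show that its integral against the Euler characteristic is $1$. For a bar fibre functor this function is invariant under the conjugation of the real form, which therefore cannot act freely.

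Section~2 contains the reconstruction theorem and the counterexample. Section~3 constructs the bar category of a real form and states the main theorem. It draws on the work of Davydov, Etingof and Nikshych \cite{DEN}, which also shows, in the range of $\ell$ treated there, that there are no other strong bar structures. Section~4 deduces the main theorem from the formula for the Euler integral, and Section~5 proves that formula.

Reconstruction of involutions from non-monoidal functors has been studied for semisimple categories and Hilbert spaces in \cite{HO,CGP}. There the involution is supplied by the Hilbert space adjoint, whereas here it has to be found. The view of a quantum flag variety at a root of unity as an object over the classical one comes from \cite{BK,Ta,NP}. Our use of the class of the diagonal follows the method known for twisted flag varieties \cite{Pa}, and the stratification in Section~\ref{euler} is in the spirit of \cite{KNS}.

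Everything is over $\C$. The category ${}_H\CM$ consists of the finite-dimensional left $H$-modules, and a fibre functor is an exact faithful linear monoidal functor to finite-dimensional vector spaces. A superscript $*$ is always antilinear, and linear duals are written $V^\vee$. We put $\Ad(a)x=axa^{-1}$.

\section{Reconstruction without a bar functor}

\subsection{Bar categories and quasi-$*$-Hopf algebras}

We recall the definitions from \cite[Section~2]{BM}. A bar structure on a linear monoidal category consists of a functor $X\mapsto\overline X$, which we require to be antilinear on morphisms, and natural isomorphisms
\[ \Upsilon_{X,Y}:\overline{X\tens Y}\to\overline Y\tens\overline X,\qquad \star:1\to\overline 1,\qquad \bb_X:X\to\overline{\overline X}. \]
The first two make conjugation a monoidal functor to the reversed tensor product. The third obeys $\bb_1=\overline{\star}\,\star$ and $\overline{\bb_X}=\bb_{\overline X}$. The natural automorphism $\Xi$ of $\tens$ is defined by $(\bb\tens\bb)\,\Xi=\Upsilon\,\overline\Upsilon\,\bb$. The structure is \emph{strong} if $\Xi=\id$, that is, if $\bb$ is monoidal. A \emph{bar functor} is a monoidal functor $F$ with a monoidal natural isomorphism $\fb_X:\overline{F(X)}\to F(\overline X)$ such that
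\begin{equation}\label{fbbb}
F(\bb_X)=\fb_{\overline X}\circ\overline{\fb_X}\circ\bb_{F(X)}.
\end{equation}

A finite tensor category with a fibre functor is ${}_H\CM$ with its forgetful functor, for a finite-dimensional Hopf algebra $H$. Given an antilinear algebra map $T:H\to H$ and invertible elements $\CG\in H\tens H$ and $\gamma\in H$, let $\overline V$ be the conjugate vector space of a module $V$, put $\star(1)=\overline 1$, and set
\begin{equation}\label{model}
h\la\overline v=\overline{T(h)v},\qquad
\Upsilon(\overline{v\tens v'})=\overline{\CG^{(2)}v'}\tens\overline{\CG^{(1)}v},\qquad
\bb(v)=\overline{\overline{\gamma v}}.
\end{equation}
By substitution, as in \cite[Theorem~3.6]{BM}, this is a bar structure exactly when
\begin{equation}\label{triple}
\begin{gathered}
T^2=\Ad\gamma,\qquad T(\gamma)=\gamma,\qquad \eps(\gamma)=1,\qquad \eps(Th)=\overline{\eps(h)},\\
\CG\,\Delta(Th)=(T\tens T)(\Delta^{\rm op}h)\,\CG,\qquad (\eps\tens\id)\CG=(\id\tens\eps)\CG=1,\\
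\CG_{12}\,(\Delta\tens\id)\CG=\CG_{23}\,(\id\tens\Delta)\CG .
\end{gathered}
\end{equation}
In that case $\Xi$ is the action of the element
\begin{equation}\label{xi}
\Xi=(\gamma^{-1}\tens\gamma^{-1})\,(T\tens T)(\CG_{21})\,\CG\,\Delta\gamma .
\end{equation}
The map $*=TS^{-1}$ is an antilinear antiautomorphism. If it is an \emph{involution}, the relations involving $T$ become
\[ \Delta(h^*)=\CG^{-1}(\Delta h)^{*\tens *}\CG,\qquad S^{-1}(h^*)=\gamma^{-1}(Sh)^*\gamma,\qquad (S\gamma)^*=\gamma \]
and $\eps(h^*)=\overline{\eps(h)}$. This is a \emph{quasi-$*$-Hopf algebra} \cite[Definition~3.4]{BM}, called strong if $\Xi=1$. The case $\CG=1$, $\gamma=1$ is that of a $*$-Hopf algebra.

\subsection{The reconstruction theorem}

We call two bar structures on a category isomorphic if the identity functor, with a suitable $\fb$, is a bar functor between them.

\begin{lemma}\label{Texists}
Let $H$ be a finite-dimensional Hopf algebra. Every bar structure on ${}_H\CM$ is isomorphic to one of the form \eqref{model}. In such a description $T$ can be replaced by $\Ad(a)T$ for any invertible $a\in H$, and by no other map.
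\end{lemma}
\begin{proof}
Conjugation is an equivalence and induces an antiautomorphism of the based Grothendieck ring. It therefore preserves Frobenius--Perron dimensions, which here are the ordinary dimensions. Let $F$ be the forgetful functor. The linear exact functor $V\mapsto\overline{F(\overline V)}$ is represented by a projective module $M$, and $\dim\operatorname{Hom}(M,L)=\dim L$ for every simple $L$. Hence $M\cong H$, and there is a natural isomorphism $\overline{F(V)}\cong F(\overline V)$. We rescale it so that $\star(1)=\overline 1$, and use it as an identification. Since $\End(F)=H$ and $\End(F\boxtimes F)=H\tens H$, the action on $\overline V$ and the maps $\Upsilon$, $\bb$ have the form \eqref{model}. The possible identifications differ by the invertible elements $a$ with $\eps(a)=1$, and these conjugate $T$. The normalisation of $a$ does not affect $\Ad(a)$.
\end{proof}

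It remains to decide whether $\beta=TS^{-1}$ can be made involutive. We call a block of $H$ \emph{self-adjoint} if it is stable under $\beta$, and we put
\[ \kappa=\Xi^{(1)}S(\Xi^{(2)})\in H. \]
Neither notion depends on the choice in Lemma~\ref{Texists}. Recall that a central element of a block is the sum of a scalar and a nilpotent element.

\begin{theorem}\label{recon}
Let $H$ be a finite-dimensional Hopf algebra, and let ${}_H\CM$ have any bar structure. Then $\kappa$ is central and invertible, and its scalar part on each self-adjoint block is real. The bar structure is isomorphic to that of a quasi-$*$-Hopf structure on $H$ if and only if all these scalars are positive.

In particular, every strong bar structure on ${}_H\CM$ comes from a strong quasi-$*$-Hopf structure on $H$.
\end{theorem}
\begin{proof}
Choose $(T,\CG,\gamma)$ by Lemma~\ref{Texists}. The twist of $H$ with coproduct $\CG\Delta(\ )\CG^{-1}$ has antipode $\Ad(U)S$, where $U=\CG^{(1)}S\CG^{(2)}$. By \eqref{triple}, $T$ is an antilinear Hopf isomorphism from $H^{\rm cop}$ to this twist. Hence $\beta=TS^{-1}=\Ad(U)ST$, and
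\[ \beta^2=\Ad(U)\,ST^2S^{-1}=\Ad(w),\qquad w=U\,S(\gamma^{-1}). \]
We also have $\beta(S\gamma^{-1})=\gamma^{-1}$ and $\beta(U)=T(\CG^{(2)})\,U\,S(T\CG^{(1)})\,U^{-1}$. Using \eqref{xi} and $\eps(\gamma)=1$, we obtain
\[ \beta(w)w=\gamma^{-1}\,T(\CG^{(2)})\,U\,S(T\CG^{(1)})\,S(\gamma^{-1})=\kappa. \]
Since $\beta$ commutes with $\beta^2=\Ad(w)$, this element is central. Moreover $\beta(\kappa)=\beta(w)\beta^2(w)=\kappa$, so its scalar part on a self-adjoint block is real.

If $\beta^2=\id$ for some choice of $T$, then $w$ is central. On a self-adjoint block where $w$ has scalar part $t$, that of $\kappa$ is $|t|^2>0$.

Conversely, suppose that the scalars are positive. Then $\kappa=\beta(c)c$ for an invertible central $c$. Indeed, on a self-adjoint block we take a square root of $\kappa$ which is a real polynomial in $\kappa$. On a pair of blocks exchanged by $\beta$ we take $c=\kappa$ on one and $c=1$ on the other. Replacing $w$ by $wc^{-1}$, we have $\beta^2=\Ad(w)$ and $\beta(w)=w^{-1}$. Choose $t\in\C$ such that
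\[ a=t+\bar t\,w^{-1} \]
is invertible, which is possible because $w$ has finite spectrum. Then $\beta(a)=wa$, and so $(\Ad(a)\beta)^2=\Ad(a\beta(a)^{-1}w)=\id$. Replacing $T$ by $\Ad(a)T$ gives a quasi-$*$-Hopf structure. Finally, in the strong case $\kappa=1$.
\end{proof}

\subsection{Example: A bar category with no involution}

The condition in Theorem~\ref{recon} can fail even when the fibre functor has all the properties of a bar functor except that $\fb$ is not monoidal, which is the situation proposed in \cite{BM}.

Let $D=\langle r,s\mid r^8=s^2=1,\ srs=r^{-1}\rangle$, with the automorphism $\theta(r)=r^5$, $\theta(s)=sr$. Then $\theta^2=\Ad(r)$. For $j=1,2,3$ let $L_j$ be the two-dimensional irreducible representation on which $r$ has eigenvalues $e^{\pm\pi ij/4}$. Put $V=L_2\oplus\overline{L_2}$, where $x\in D$ acts on the second summand by $x\overline v=\overline{\theta^{-1}(x)v}$. The element $r^4$ acts trivially on $V$. The antilinear map $J:V\to V$ given by $Jv=\overline v$ and $J\overline v=rv$, for $v\in L_2$, obeys
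\[ Jx=\theta(x)J,\qquad J^2=r. \]
Let $z$ have order $2$ and act on $V$ by $-1$. Consider the $512$-dimensional Hopf algebra
\[ H=\textstyle\bigwedge(V)\rtimes\C[D\times\langle z\rangle],\qquad \Delta v=v\tens1+z\tens v\quad(v\in V). \]
It has central idempotents $e_\pm=(1\pm r^4)/2$. Define
\[ T|_D=\theta,\quad T(z)=z,\quad T(v)=(Jv)z,\qquad \CG=1,\qquad \gamma=r(e_++ie_-). \]

\begin{propos}
These data define a bar structure on ${}_H\CM$ which does not come from any quasi-$*$-Hopf structure on $H$. Nevertheless, the forgetful functor has a natural isomorphism $\fb$ which respects $\star$ and obeys \eqref{fbbb}.
\end{propos}
\begin{proof}
On generators one sees that $T$ is an antilinear algebra map reversing the coproduct, with $T^2=\Ad(r)=\Ad(\gamma)$. Also $T(\gamma)=r^5(e_+-ie_-)=\gamma$, so \eqref{triple} holds. We find
\[ \kappa=\gamma^{-1}S(\gamma^{-1})=e_+-e_-. \]
The simple $e_-H$-modules are $L_1^\pm$ and $L_3^\pm$, where the sign is the action of $z$. For $j=1,3$ the group representation $V\tens L_j^\pm$ contains both $L_1^\mp$ and $L_3^\mp$, so these simple modules are all linked by extensions. Thus $e_-H$ is a single block. It is self-adjoint and $\kappa=-1$ on it, so Theorem~\ref{recon} gives the first claim.

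For the second, put $\fb(\overline v)=\overline{\varphi v}$. We need $\eps(\varphi)=1$ and $T(\varphi)\varphi=\gamma$, and we solve this block by block in $\C D$. On a pair of blocks exchanged by $T$, take $\varphi=\gamma$ on one and $\varphi=1$ on the other. The $T$-stable one-dimensional blocks have $r=1$, hence $\gamma=1$, and we take $\varphi=1$. On a $T$-stable block $M_2(\C)$ we have $T(x)=a\bar xa^{-1}$ for some $a$, and then $\gamma=\nu a\bar a$ with $\nu$ real and nonzero. There is a $2\times2$ matrix $b$ with $\bar bb=\nu$ for either sign of $\nu$, and we take $\varphi=b\bar a$.
\end{proof}

\section{Real forms of small quantum groups}

\subsection{Quantum groups at roots of unity}

Let $\g$ be a complex simple Lie algebra and $G$ its simply connected group. Fix a maximal torus and the positive Borel subgroup $B$. We write $P$ for the weight lattice, $Q^+$ for the monoid generated by the positive roots, $\rho$ for their half sum, $W$ for the Weyl group and $\mathsf h$ for the Coxeter number. Let $\chi_\mu$ be the character of the irreducible $G$-module with extremal weight $\mu$.

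From now on, $q$ has odd order $\ell>1$, coprime to the determinant of the Cartan matrix, and coprime to $3$ in type $G_2$. Let $U_q$ be Lusztig's quantum group, with
\[ \Delta E_i=E_i\tens K_i+1\tens E_i,\qquad \Delta F_i=F_i\tens1+K_i^{-1}\tens F_i. \]
Let $u=u_q(\g)$ be the small quantum group, $u_B$ its Borel subalgebra, and $\CC={}_u\CM$. Let $\CO$ be the Hopf algebra of matrix coefficients of the finite-dimensional type~1 modules of $U_q$, and $\CO_B$ its Borel quotient. The latter is pointed, with grouplikes $e^\lambda$ for $\lambda\in P$. A vector on which $\CO_B$ coacts by $e^\lambda$ is a \emph{semi-invariant of weight $\lambda$}, and $H^i(B_q,\ )$ denotes the derived functors of coinvariants. We use the following known facts.

\smallskip\noindent
(Q1) \cite{DL,APW,AW} The coordinate ring $\C[G]$ is a central Hopf subalgebra of $\CO$, over which $\CO$ is finitely generated and projective. The fibre at the identity is $u^\vee$, and $\CO$ is injective as a left or right $u^\vee$-comodule. The image of $\C[G]$ in $\CO_B$ is $\C[B]$, and the fibre of $\CO_B$ at the identity is $u_B^\vee$. If an $\CO_B$-comodule $M$ is injective over $u_B^\vee$, the Hochschild--Serre spectral sequence gives $H^i(B_q,M)=H^i(B,M^{u_B})$.

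\smallskip\noindent
(Q2) (Kempf vanishing, \cite{APW,AW,RH}.) Consider the right coaction of $\CO_B$ on $\CO$ with $\mu$ dominant, or the left coaction with $\mu$ antidominant. The semi-invariants of weight $\mu$ have character $\chi_\mu$ for the coaction on the other side, and the higher derived semi-invariants vanish.

\smallskip\noindent
(Q3) \cite{AG}, \cite[Section~2.3]{DEN} The fibre $\CO_x$ of $\CO$ at $x\in G$ is a $u^\vee$-biGalois object. The functors $\Phi_x=(\ )\cotens_{u^\vee}\CO_{x^{-1}}$ give an embedding of the adjoint group of $G$ in the group $\Aut(\CC)$ of isomorphism classes of tensor autoequivalences. The identity functor of $\CC$ has no nontrivial tensor automorphisms.

\smallskip\noindent
(Q4) \cite{DEN} Together with the diagram automorphisms this embedding gives $\Aut(\g)\cong\Aut(\CC)$, provided that $\ell$ is sufficiently large, or that $\g=sl_N$, $sp_N$ or $so_N$ and $\ell>N$.

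\smallskip
Fact (Q4) is not used in the proof of Theorem~\ref{main}. We also note that, for a right $\CO$-comodule $V$ regarded as a $u$-module, the coaction gives a natural tensor isomorphism
\begin{equation}\label{jx}
j_x:V\to\Phi_x(V).
\end{equation}
If $V$ is a $\C[G]$-comodule, then $\Phi_x(V)=V$ and $j_x$ is the action of $x^{-1}$.

\subsection{The bar category of a real form}

For a diagram automorphism $\tau$ with $\tau^2=1$, the formulae
\[ E_i^*=-E_{\tau i},\qquad F_i^*=-F_{\tau i},\qquad K_i^*=K_{\tau i} \]
give the standard $*$-Hopf structures on $U_q$ and $u$ for $|q|=1$. We write $\br_\tau$ for the resulting conjugation of modules. Dually, $\CO$, $\CO_B$ and $u^\vee$ are $*$-Hopf algebras, with $(e^\lambda)^*=e^{\tau\lambda}$. On $\C[G]$ we have $f^*(x)=\overline{f(\sigma_\tau x)}$, where $\sigma_\tau$ is an antiholomorphic involution of $G$ which preserves $B$ and the torus and permutes the simple roots by $\tau$.

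A real form of $\g$ is the fixed algebra $\g^\sigma$ of an antilinear involution $\sigma$. We can write
\[ \sigma=\Ad(g)\,\sigma_\tau,\qquad g\in G,\quad g\,\sigma_\tau(g)\ \text{central}. \]
The form is \emph{quasi-split} if $\sigma$ preserves a Borel subalgebra, or equivalently if $\sigma$ is conjugate to $\sigma_\tau$.

\begin{propos}\label{forms}
The functor $\Phi_g\circ\br_\tau$, with its monoidal structure, extends uniquely to a strong bar structure $\CC_\sigma$ on $\CC$. Isomorphic real forms give equivalent bar categories. In the range of {\rm(Q4)}, this is a bijection from isomorphism classes of real forms of $\g$ to equivalence classes of strong bar structures on $\CC$.
\end{propos}
\begin{proof}
The involution of $\CO$ maps $\CO_x$ onto $\CO_{\sigma_\tau x}$. Hence $\overline{v\tens a}\mapsto\overline v\tens a^*$ is a monoidal isomorphism $\br_\tau\Phi_x\cong\Phi_{\sigma_\tau x}\br_\tau$. A diagram automorphism $\delta$ is a Hopf automorphism of $u$. It commutes with $\br_1$ and conjugates $\Phi_x$ to $\Phi_{\delta x}$, and $\br_\tau=\tau\,\br_1$. Now consider the group of isomorphism classes of autoequivalences of $\CC$ which are either linear and monoidal, or antilinear and order reversing. The relations above give a homomorphism to this group from the group of linear and antilinear automorphisms of $\g$. It sends $\sigma$ to $\Phi_g\br_\tau$, and it is an isomorphism in the range of (Q4).

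By (Q3), there is at most one monoidal isomorphism between two such autoequivalences. An antilinear one whose class has order two therefore has a unique monoidal $\bb$. The equation $\overline{\bb_X}=\bb_{\overline X}$ is automatic, since both sides are monoidal isomorphisms, and so is \eqref{fbbb} for an equivalence $F$ with monoidal $\fb$. Thus strong bar structures up to equivalence are the same as antilinear elements of order two up to conjugation by $\Aut(\CC)$. All the claims follow.
\end{proof}

\begin{theorem}\label{main}
For every real form $\g^\sigma$, the bar category $\CC_\sigma$ comes from a strong quasi-$*$-Hopf structure on $u_q(\g)$. If $\ell>\mathsf h$, the following are equivalent.

\noindent{\rm a)} The real form $\g^\sigma$ is quasi-split.

\noindent{\rm b)} $\CC_\sigma$ is equivalent, as a bar category, to ${}_H\CM$ for a $*$-Hopf algebra $H$.

\noindent{\rm c)} Some fibre functor on $\CC_\sigma$ is a bar functor.
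\end{theorem}

The first sentence is a case of Theorem~\ref{recon}. If a) holds then $\CC_\sigma\simeq\CC_{\sigma_\tau}$, which gives b), and b) gives c) by means of the forgetful functor. These steps do not need $\ell>\mathsf h$. Sections~4 and~5 prove that c) implies a).

\begin{example}
For $\g=sl_N$ and $\ell>N$, the strong bar structures on $\CC$ are those of $sl_N(\R)$, of $su(a,b)$ with $a+b=N$, and of $sl_{N/2}(\mathbb H)$ for even $N$. The ones that come from a $*$-Hopf algebra are exactly those of $sl_N(\R)$ and of $su(a,b)$ with $|a-b|\le1$.
\end{example}

\begin{example}
On $u_q(sl_2)$ consider $K^*=K^{-1}$, $E^*=\pm F$, $F^*=\pm E$, with $\CG$ the $R$-matrix. The lower sign gives the strong quasi-$*$-Hopf algebra of \cite[Example~3.10]{BM}. The upper sign differs from it by the automorphism $E\mapsto-E$, $F\mapsto-F$, which fixes the $R$-matrix. Both conjugations act by $t\mapsto\bar t^{-1}$ on the torus of automorphisms $E\mapsto tE$, $F\mapsto t^{-1}F$. The corresponding involutions of $sl_2$ therefore send the Chevalley generator $e$ to opposite real multiples of $f$. So one of the two structures belongs to $sl_2(\R)$, and its bar category is that of a $*$-Hopf algebra. The other belongs to $su_2$, and its bar category is not, for any odd $\ell>1$.
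\end{example}

\section{The flag variety of a fibre functor}

From now on $\ell>\mathsf h$, and $F$ is an arbitrary fibre functor on $\CC$. Let $y$ be the element of the torus with $\lambda(y)=q^{(2\rho,\lambda)}$ for $\lambda\in P$. For each root $\alpha$ we have $0<|\langle\rho,\alpha^\vee\rangle|<\mathsf h$, so $\alpha(y)\ne1$. Since $G$ is simply connected, the stabiliser of $y$ in $W$ is trivial. This regularity is the only use of the bound on $\ell$.

\subsection{A sheaf of algebras}

The pivotal structure of $\CC$ defined by $K_{2\rho}$ gives a grouplike element $\omega$ of the finite-dimensional Hopf algebra $H=\End(F)$, with $S^2=\Ad(\omega)$. Its trace is the quantum dimension, so
\begin{equation}\label{qdim}
\Tr(\omega\,|\,F(V))=(\operatorname{ch}V)(y)
\end{equation}
for every finite-dimensional right $\CO$-comodule $V$. Let $\Omega$ be the group generated by $\omega$, let $d$ be its order, and fix a primitive $d$th root of unity $\zeta$.

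Regard $\CO$ as an algebra in the ind-completion of $\CC$ by its right coaction, and put $Z=F(\CO)$. The left coaction of $\CO$ on itself makes $Z$ a left $\CO$-Galois object, with $F(V)=V\cotens_\CO Z$ \cite{Ul}. Since $u$ acts trivially on $\C[G]$, this is a central subcomodule algebra of $Z$, fixed pointwise by $\omega$. Applying $F$ to a surjection $\C[G]\tens V\to\CO$ with $V$ finite-dimensional shows that $Z$ is finite over $\C[G]$. Form
\[ R=Z\rtimes\Omega, \]
a left $\CO$-comodule algebra with coinvariants $\C\Omega$. Let $\CN$ be the category of finitely generated left $R$-modules with a compatible left $\CO_B$-coaction.

Let $X=B\backslash G$. The preimage in $G$ of an affine open set $U\subset X$ is affine, and we write $R_U$ for the corresponding localisation of $R$. Let $\CA_\lambda(U)$ be the space of semi-invariants of weight $\lambda$ in $R_U$, and put $\CA=\CA_0$.

\begin{lemma}\label{descent}
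{\rm a)} Every $Z$-module with a compatible $u_B^\vee$-coaction is an injective $u_B^\vee$-comodule.

{\rm b)} Taking coinvariants is an equivalence from $R_U$-modules with a compatible $\CO_B$-coaction to $\CA(U)$-modules. The sheaf of algebras $\CA$ on $X$ is coherent, and $\CN$ is equivalent to the category of coherent $\CA$-modules.

The same statements hold for $\CO$ with its right coaction, over $G/B$.
\end{lemma}
\begin{proof}
Since $F$ is exact, $Z$ is an injective $\CO$-comodule. It is then injective over $u^\vee$ by (Q1), and over $u_B^\vee$ because $u$ is free over $u_B$. All relative Hopf modules over an injective comodule algebra are injective comodules \cite{Doi}. This gives a).

For a finite-dimensional $\CO_B$-comodule $V$, part a) and (Q1) give
\[ H^i(B_q,R_U\tens V)=H^i(B,(R_U\tens V)^{u_B}). \]
By descent along $G\to X$, this is the cohomology of a quasi-coherent sheaf on $U$, so it vanishes for $i>0$. Hence $R_U$ is an injective $\CO_B$-comodule. Its Galois map $R_U\tens R_U\to\CO_B\tens R_U$ is onto, because that of $Z$ over $\CO$ is. By \cite[Theorem~I]{Sch}, for a Hopf algebra with bijective antipode these two properties imply that taking coinvariants is an equivalence.

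These equivalences glue over $X$. For $M\in\CN$, the space $M^{u_B}$ is a $\C[G]$-submodule of $M$, hence finitely generated, and it descends to a coherent sheaf on $X$. This proves b). The proof for $\CO$ is the mirror image.
\end{proof}

The group $\Lambda=P\times\Z/d$ acts on $\CN$. The element $\lambda\in P$ sends $M$ to the module $M(\lambda)$ with coaction $v\mapsto v_{[-1]}e^\lambda\tens v_{[0]}$. The generator of $\Z/d$ acts by pullback along the automorphism $\eta$ of $R$ which fixes $Z$ and sends $\omega$ to $\zeta\omega$. On $\CA$-modules, $\lambda$ acts by tensoring with the invertible bimodule $\CA_{-\lambda}$, and $\ell P$ acts by tensoring with line bundles on $X$. We define a character of $\Lambda$, trivial on $\ell P$, by
\[ \psi(\lambda,j)=\lambda(y)\,\zeta^j. \]

\begin{defin}
For $x\in X$, let $\Sigma_x$ be the finite set of isomorphism classes of simple modules over the fibre of $\CA$ at $x$. We let $n_F(x)$ be the number of $\Lambda$-orbits in $\Sigma_x$ whose stabiliser lies in $\ker\psi$.
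\end{defin}

For a constructible function $n$ on $X$ we write $\int n\,d\chi=\sum_k k\,\chi(n^{-1}(k))$, where $\chi$ is the compactly supported Euler characteristic. For complex varieties it agrees with the ordinary one.

\begin{theorem}\label{index}
For every fibre functor $F$ on $\CC$, the function $n_F$ is constructible, and $\int n_F\,d\chi=1$.
\end{theorem}

We prove this in Section~5, after showing how it gives the main theorem.

\subsection{Conjugation on the flag variety}

We identify $Bx\in X$ with the Borel subgroup $x^{-1}Bx$, so that $\sigma$ acts on $X$.

\begin{propos}\label{invariant}
If $F$ is a bar functor on $\CC_\sigma$, then $n_F\circ\sigma=n_F$.
\end{propos}
\begin{proof}
By \cite[Theorem~A.5]{BM}, $H$ is a $*$-Hopf algebra, with $h\la\fb(\overline v)=\fb(\overline{(Sh)^*v})$. Applying $*$ to $S^2=\Ad(\omega)$ gives $S^2=\Ad(\omega^*)$. Thus $\omega^{-1}\omega^*$ is a central grouplike element, and $\omega^*=\omega$ by (Q3).

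Write $\sigma=\Ad(g)\sigma_\tau$. The map $\overline a\mapsto a^*$ is an isomorphism of right comodules $\br_\tau\CO\to\CO$. Using \eqref{jx}, define $z\mapsto z^\#$ on $Z$ by the composite
\[ \overline{F(\CO)}\xrightarrow{\ \fb\ }F(\Phi_g\br_\tau\CO)\xrightarrow{F(j_g^{-1})}F(\br_\tau\CO)\longrightarrow F(\CO). \]
Since $\fb$ and $j_g$ are monoidal, $\#$ is an antilinear antiautomorphism. Since they are natural, the left coaction sends $z^\#$ to $z_{[-1]}^*\tens z_{[0]}^\#$. Since $\omega^*=\omega$, we have $(\omega\la z)^\#=\omega^{-1}\la z^\#$. Hence $\#$ extends to an antilinear antiautomorphism of $R$ with $\omega^\#=\omega$, and $\#\circ\eta=\eta^{-1}\circ\#$.

On trivial $u$-modules $\fb$ is the canonical identification. So for $f\in\C[G]$ we have
\[ f^\#(x)=f^*(xg)=\overline{f(\sigma_\tau(xg))}. \]
The map $x\mapsto\sigma_\tau(xg)$ induces $\sigma$ on $X$, because $g\sigma_\tau(g)$ is central. It follows that $\#$ maps $\CA_\lambda(U)$ onto $\CA_{\tau\lambda}(\sigma U)$, and maps the fibre of $\CA$ at a point $x\in X$ anti-isomorphically onto the fibre at $\sigma x$.

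Identify $\Sigma_x$ with the set of maximal two-sided ideals $I$ of the fibre. Then $I\mapsto I^\#$ is a bijection $\Sigma_x\to\Sigma_{\sigma x}$. The weight $\lambda$ acts by $I\mapsto\CA_{-\lambda}I\CA_\lambda$, and
\[ (\CA_{-\lambda}I\CA_\lambda)^\#=\CA_{\tau\lambda}I^\#\CA_{-\tau\lambda}. \]
The bijection therefore intertwines $(\lambda,j)$ with $(-\tau\lambda,-j)$. As $\tau\rho=\rho$, this automorphism of $\Lambda$ takes $\psi$ to $\psi^{-1}$, and so preserves $\ker\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that c) holds, with bar fibre functor $F$, but that $\g^\sigma$ is not quasi-split. Then $\sigma$ is a real algebraic involution of $X$ without fixed points. By Proposition~\ref{invariant} it acts freely on each level set of $n_F$. Each level set is thus a double cover of a semialgebraic set, and has even Euler characteristic. This contradicts Theorem~\ref{index}.
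\end{proof}

\section{The Euler integral}

We prove Theorem~\ref{index} by computing an eigenspace in the $K$-theory of $\CN$ in two ways. Let $p\ge5$ be a prime not dividing $\ell d$, and let $\FF$ be an algebraic closure of $\Z/p$. By fixing a prime above $p$ we regard $\psi$, and the values of weights on the orbit $Wy$, as lying in $\FF$. This is injective on the roots of unity involved.

For a $\C$-linear abelian category $\mathcal B$, let $\KK(\mathcal B)$ be its algebraic $K$-theory with coefficients in $\Z/p$, with the Bott element of $K_2(\C;\Z/p)$ inverted and scalars extended to $\FF$. We regard it as a $\Z/2$-graded vector space. It inherits localisation, d\'evissage and additivity \cite{Qu}, and invariance under functors inducing derived equivalences \cite{TT}. Thomason's theorem \cite{Th} says that for coherent sheaves on a smooth complex variety $Y$, the result $\KK(Y)$ is naturally isomorphic to the topological $K$-theory of $Y$ with coefficients in $\FF$. In particular, a point gives $\FF$ in even degree. A subscript $\psi$ will denote the generalised eigenspace for $\Lambda$.

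\subsection{Counting simple modules}\label{euler}

\begin{propos}\label{count}
The function $n_F$ is constructible. For all sufficiently large $p$, the space $\KK(\CN)$ is finite-dimensional, and
\[ \dim\KK(\CN)^{\rm even}_\psi-\dim\KK(\CN)^{\rm odd}_\psi=\int n_F\,d\chi. \]
\end{propos}
\begin{proof}
A finite-dimensional algebra over a field of characteristic zero is separable modulo its radical. Spreading out and using Noetherian induction, we obtain a finite chain of closed subsets of $X$ whose successive differences $U$ have the following properties. Each $U$ is smooth, irreducible and affine. The quotient $A$ of $\CA|_U$ by its nilradical is Azumaya over its centre $\C[U']$, and $U'\to U$ is finite \'etale.

The elements of $\Lambda$ act by Morita equivalences which are linear over the functions on $X$. They therefore preserve supports and nilradicals, act on $A$-modules, and act on $U'$ over $U$. The last action factors through $\Lambda/\ell P$, which has order prime to $p$. The fibre of $U'$ at $x$ is the $\Lambda$-set $\Sigma_x$. By shrinking $U$ in the induction, we can also assume that $A$, and the invertible $A$-bimodules giving a finite set of generators of $\Lambda$, are free over each component of $U'$.

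Let $r^2$ be the rank of $A$, so that $r$ is a locally constant function on $U'$, and take $p$ larger than all its values. Consider
\[ r^{-1}(A\tens_{\C[U']}\ ):\KK(U')\to\KK(A\text{-mod}),\qquad r^{-1}\,\mathrm{forget}:\KK(A\text{-mod})\to\KK(U'). \]
These maps are mutually inverse, because $A$ is free of rank $r^2$ and $A\tens_{\C[U']}A$ is a sum of $r^2$ copies of $A$ as a bimodule. An invertible bimodule between components of degrees $r$ and $r'$ has rank $rr'$. So under this isomorphism the generators of $\Lambda$ act on $\KK(U')$ simply by their automorphisms of $U'$.

By Thomason's theorem and the Atiyah--Hirzebruch spectral sequence, $\KK(U')$ is finite-dimensional, and $\KK(U')_\psi$ has the same Euler characteristic as
\[ H^\bullet(U';\FF)_\psi=H^\bullet(U;\mathcal L). \]
Here $\mathcal L$ is the local system whose stalk at $x$ is the $\psi$-eigenspace of the permutation module $\FF\Sigma_x$. This stalk has dimension $n_F(x)$. Hence $n_F$ is constant on $U$, and the Euler characteristic is $n_F|_U\cdot\chi(U)$. The result follows by summing over the strata, using d\'evissage and the $\Lambda$-equivariant localisation sequences.
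\end{proof}

\subsection{Bicomodules and Bruhat cells}

Let $\CE$ be the category of finitely generated left $\CO$-modules with commuting left and right $\CO_B$-coactions, both compatible with the action. It contains $\CO$ and $\CO_B$. For $E\in\CE$, let $E(\lambda,\mu)$ be $E$ with the coactions
\[ v\mapsto v_{[-1]}e^\lambda\tens v_{[0]},\qquad v\mapsto v_{[0]}\tens v_{[1]}e^\mu. \]
This makes $K_0(\CE)\tens\FF$ a module over $\FF[P\times P]$. Let $\m$ be the maximal ideal given by the character $(\lambda,\mu)\mapsto(\lambda-\mu)(y)$.

\begin{propos}\label{bruhat}
The localisation $(K_0(\CE)\tens\FF)_\m$ is generated by the class of $\CO_B$.
\end{propos}
\begin{proof}
For $w\in W$ put $\CO^w=\CO\tens_{\C[G]}\C[BwB]$, and define $\CE^w$ in the same way as $\CE$, with $\CO^w$ in place of $\CO$. The annihilator in $\C[G]$ of an object of $\CE$ is stable under $B\times B$, so its support is a union of Bruhat cells. By localisation and d\'evissage, $K_0(\CE)$ has a finite $P\times P$-stable filtration whose factors are quotients of the groups $K_0(\CE^w)$. Its first term is the image of $K_0(\CE^1)$. In the same way, a nonzero object of $\CE^w$ has zero annihilator in $\C[BwB]$, hence positive generic rank. So the objects of $\CE^w$ have finite length, and it is enough to study the simple ones.

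Let $f\in\C[G]$ be the extremal matrix coefficient of the representation of highest weight $\rho$ whose nonvanishing set is $wB^-B$, where $B^-$ is the opposite Borel subgroup. As an element of $\CO$ it is a right semi-invariant of weight $\ell\rho$, with left weight $\ell w\rho$. The cell $BwB$ is closed in $wB^-B$, so $\CO^w$ is a quotient of $\CO[f^{-1}]$. By Lemma~\ref{descent}, taking right semi-invariants of any given weight is exact and faithful on Hopf modules over $\CO[f^{-1}]$. Those of weight $\mu$ in $\CO[f^{-1}]$ are the elements $f^{-k}a$, where $k$ is large and $a\in\CO$ is a right semi-invariant of weight $\mu+k\ell\rho$. From (Q2) we conclude:

\smallskip\noindent
$(\dagger)$ The left weights of the right semi-invariants of weight $\mu$ in $\CO^w$ lie in $w(\mu-Q^+)$. For $\mu=0$, the space of left weight $0$ is $\C1$.

\smallskip
The right coinvariants of a proper subobject of $\CO^w$ do not contain $1$, so they have no left weight $0$. By exactness, the same holds for the sum of all proper subobjects. Thus $\CO^w$ has a unique simple quotient $L$. Any simple object of $\CE^w$ has nonzero right coinvariants, and these contain a nonzero left semi-invariant, of weight $\nu$ say. The object is then a quotient of $\CO^w(\nu,0)$, so it is $L(\nu,0)$.

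In particular, for each $\mu$ there is $\nu$ with $L(0,\mu)\cong L(\nu,0)$, and then also $L(0,-\mu)\cong L(-\nu,0)$. Comparing right coinvariants and using $(\dagger)$, we find $\nu\in w(-\mu-Q^+)$ and $-\nu\in w(\mu-Q^+)$. Hence $\nu=-w\mu$, that is,
\[ L(w\mu,\mu)\cong L\qquad\text{for all }\mu\in P. \]
So $(w\mu,\mu)$ acts trivially on $K_0(\CE^w)$. If $w\ne1$, then $w$ does not fix $y$, and $(w\mu-\mu)(y)\ne1$ for some $\mu$. Therefore $(K_0(\CE^w)\tens\FF)_\m=0$. If $w=1$, then $\CO_B$ is a quotient of $\CO^1$ with one-dimensional right coinvariants. It is therefore simple and equal to $L$, and its twists span $K_0(\CE^1)$.
\end{proof}

\subsection{Convolution}

For $M\in\CN$ let $I^j(M)=\CO_B^{\tens(j+1)}\tens M$, $j\ge0$, be the standard resolution of $M$ by injective comodules. The algebra $R$ acts on it through the iterated coaction. For $E\in\CE$ define the complex
\[ E\diamond M=E\cotens_{\CO_B}I^\bullet(M). \]
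Here $a\in R$ acts by $a_{[-1]}\tens a_{[0]}\in\CO\tens R$, and $\CO_B$ coacts from the left on $E$. This is a complex of $R$-modules with compatible coaction. Its $j$th term is isomorphic to $E\tens\CO_B^{\tens j}\tens M$, so it is exact in both $E$ and $M$.

\begin{lemma}\label{conv}
Convolution defines a linear map $\Theta:K_0(\CE)\tens\FF\to\End\KK(\CN)$, with
\[ \Theta(\CO_B)=\id,\qquad \Theta(E(\lambda,\mu))=\lambda\circ\Theta(E)\circ\mu^{-1}, \]
where $\lambda$ and $\mu$ on the right denote the twisting operators on $\KK(\CN)$.
\end{lemma}
\begin{proof}
We first show that $E\diamond M$ has bounded cohomology lying in $\CN$. Turn $M$ and $I^\bullet(M)$ into right comodules by the antipode. Then $E\tens I^\bullet(M)$ is an injective resolution of $E\tens M$, and $E\diamond M$ is its complex of coinvariants. By Lemma~\ref{descent}, $E$ is injective over $u_B^\vee$, and hence so is $E\tens M$. By (Q1),
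\[ H^j(E\diamond M)=H^j(B,(E\tens M)^{u_B}). \]
Since $\C[B]$ is central in $\CO_B$, the space $(E\tens M)^{u_B}$ is a finitely generated $B$-equivariant $\C[G\times G]$-module. It descends to a coherent sheaf on $G\times^BG$, and the right-hand side is the cohomology of this sheaf. The subalgebra $\C[G]\subset R$ acts through the multiplication map $G\times^BG\to G$, which is projective with fibre $G/B$. So the cohomology is finite over $\C[G]$ and vanishes for $j>\dim X$.

Every $R$-module with compatible coaction is the union of its subobjects in $\CN$. The complexes of such modules with bounded cohomology in $\CN$ therefore have derived category $D^b(\CN)$, and the same $K$-theory as $\CN$. Thus $E\diamond(\ )$ acts on $\KK(\CN)$, and by additivity the action depends only on the class of $E$. Finally, $\CO_B\diamond M=I^\bullet(M)$ is naturally quasi-isomorphic to $M$, and the definition of the cotensor product gives $E(\lambda,\mu)\diamond M\cong(E\diamond M(-\mu))(\lambda)$.
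\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
Take $p$ as in Proposition~\ref{count}. It is enough to show that $\KK(\CN)_\psi$ is one-dimensional and even. Let $\pi$ be the projection of $\KK(\CN)$ onto it, and put
\[ \Theta_\psi(E)=\pi\,\Theta(E)|_{\KK(\CN)_\psi}. \]
On $\End\KK(\CN)_\psi$, the operator $\phi\mapsto\lambda\phi\mu^{-1}$ has the single eigenvalue $(\lambda-\mu)(y)$. By Lemma~\ref{conv}, $\Theta_\psi$ therefore factors through the localisation at $\m$. Proposition~\ref{bruhat} now shows that $\Theta_\psi(\CO)$ lies in the image of $\FF[P]$ in $\End\KK(\CN)_\psi$. Each element of this image has a single eigenvalue, so
\begin{equation}\label{dichotomy}
\Theta_\psi(\CO)\ \text{is nilpotent or invertible.}
\end{equation}

We next compute this operator directly. The left coaction on $\CO\diamond M$ lifts to $\CO$. Since $Z$ is a Galois object, an $R$-module with compatible $\CO$-coaction is $\iota(N)=Z\tens N$, where $N$ is its $\Omega$-module of coinvariants. Hence
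\[ \CO\diamond M=\iota(\Gamma(M)),\qquad \Gamma(M)=\C\cotens_{\CO_B}I^\bullet(M). \]
The complex $\Gamma(M)$ computes $H^\bullet(B_q,M)$, which is finite-dimensional by the proof of Lemma~\ref{conv}. So $\Theta(\CO)=\iota\Gamma$ factors through $\KK({}_{\C\Omega}\CM)$. By taking characters, this is the space of $\FF$-valued functions on $\Omega$, in even degree. Both $\iota$ and $\Gamma$ commute with $\Z/d$. The eigenspace on which the generator of $\Z/d$ acts by $\zeta$ is spanned by the delta function $\delta_\omega$. Put $v=\iota(\delta_\omega)$. The image of $\Theta_\psi(\CO)$ is then contained in the span of the even vector $\pi v$.

For an $\Omega$-module $N$, exactness of $F$ gives
\[ H^\bullet(B_q,\iota(N)(\lambda))=F\big(H^\bullet(B_q,\CO(\lambda))\big)\tens N, \]
where the left coaction of $\CO_B$ is used. Let $\lambda$ be dominant. By (Q2) and \eqref{qdim}, the first factor lies in degree zero, and $\omega$ has trace $\chi_{-\lambda}(y)$ on it. This equals $\chi_\lambda(y)$, because $y^{-1}\in Wy$. Weyl's formula gives
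\begin{equation}\label{weyl}
\Gamma(\lambda\cdot v)=\sum_{w\in W}c_w\,\lambda(wy)\,\delta_\omega,\qquad
c_w=\prod_{\alpha>0}\big(1-\alpha(wy)^{-1}\big)^{-1}\in\FF^\times .
\end{equation}
Since $\KK(\CN)$ is finite-dimensional over $\FF$, the group $P$ acts on it through a finite quotient $P/kP$, and we may take $k$ divisible by $\ell$. Both sides of \eqref{weyl} are then periodic modulo $kP$, so the equation holds for all $\lambda\in P$ and extends linearly to $\FF[P/kP]$. We apply it to the primitive idempotent belonging to the character $y$. This idempotent sends $v$ to $\pi v$. It takes the value $1$ at $y$, and $0$ at $wy$ for $w\neq1$. Thus
\[ \Gamma(\pi v)=c_1\delta_\omega. \]
Hence $\pi v\ne0$ and $\Theta_\psi(\CO)\pi v=c_1\pi v$. So $\Theta_\psi(\CO)$ has rank one and is not nilpotent. By \eqref{dichotomy} it is invertible, and $\KK(\CN)_\psi$ is spanned by $\pi v$.
\end{proof}

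\end{document}
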